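\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\glt}{\mathfrak{gl}_2}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kom}{\operatorname{Kom}}
\newcommand{\fcup}{\mathsf{cup}}
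\newcommand{\fcap}{\mathsf{cap}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\unzip}{\mathsf{unzip}}

\title{Odd Khovanov homology and checkerboard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schelstraete and Vaz that their tangle invariant, built from graded $\glt$-foams, restricts on links to covering Khovanov homology, and in particular to odd Khovanov homology. The known proof depends on a basis theorem obtained by higher rewriting theory. We use an explicit representation instead: a closed web bounds a surface in the plane, and foams act on the exterior algebra of its homology by pushforward and transfer. The same representation computes the signs on the hypercube of resolutions. The technical condition on the ground ring in the original statement is not needed.
\end{abstract}

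\tableofcontents

\section{Introduction}

Odd Khovanov homology \cite{ORS} is computed from the same hypercube of resolutions as Khovanov homology \cite{Kh}, with exterior algebras in place of truncated polynomial rings. Both theories are specializations of Putyra's covering Khovanov homology \cite{Put}. In the odd theory, whether a square of the hypercube commutes or anti-commutes depends on how its circles are connected globally, and the signs of the edges must be corrected accordingly.

Schelstraete and Vaz \cite{SV} found a construction in which the signs are local. They define a graded version of Blanchet's $\glt$-foams \cite{Bla} over any commutative ring $R$ with units $X,Y,Z$ such that $X^2=Y^2=1$, and they attach to a sliced tangle diagram $\cD$ a complex of foams $\Kom_{\glt}(\cD)$. Their main theorem compares it with the covering Khovanov complex $\Kom_{\slt}(\cD)$.

\begin{bigtheorem}[{\cite[Theorem~C]{SV}}]\label{thm:A}
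For every such ring $R$ and every sliced link diagram $\cD$, there is a degree-preserving isomorphism of complexes of $R$-modules
\[\Hom(\emptyset,\Kom_{\glt}(\cD))\cong\Kom_{\slt}(\cD).\]
For $X=Z=1$ and $Y=-1$, the right-hand side is the odd Khovanov complex.
\end{bigtheorem}

The proof in \cite{SV} has two layers. The first is a basis theorem for foams, which is proved separately by Schelstraete \cite{Sch,SchT} through a rewriting theory for linear Gray categories. We know of no other proof of it. The second is the analysis of an obstruction cochain on a hypercube of one more dimension. It involves showing that this cochain is independent of cup foams, arc orientations and spatial isotopies, and it requires a technical condition on $R$.

In this article, one construction replaces both layers.
\begin{quote}
\textsc{Slogan:} \emph{Shade a closed web like a checkerboard. Each elementary foam then attaches or removes a handle of the black surface. Attaching is even and removing is odd.}
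\end{quote}
We take only definitions from \cite{SV}, and nothing from \cite{Sch,SchT}. Besides the homology of planar surfaces and general position for plane curves, the only outside input is that $\bZ[a]/(a^2)$ defines a TQFT on dotted cobordisms \cite{Kh,BN05}.

\begin{remark}[connections with earlier work]
Proving linear independence by means of a representation is the classical strategy, used for instance in \cite{KL}. Descriptions of the odd complex adapted to the Tait graph go back to Bloom \cite{Blo} and Dancso--Licata \cite{DL}, and Scaduto \cite{Sca} relates its signs to homology orientations. Our handle maps are of the kind found in the Frohman--Nicas TQFT \cite{FN}. Recovering the covering theory from its even and odd specializations is an idea of Putyra and Shumakovitch \cite{PS}, and absorbing $X$ and $Z$ into a grading is an idea of Lubawski and Putyra \cite{LP}. The spanning argument in Section~\ref{sec:span} adapts familiar arguments from the even case \cite{Bla,BHPW,BN07}. The final rescaling of a hypercube by a $0$-cochain comes from \cite{ORS} and is also used in \cite{SV}.
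\end{remark}

\begin{remark}[scope]
Theorem~\ref{thm:A} only involves foams from the empty web to a closed web, and we determine only these spaces. We do not revisit the other results of \cite{SV}, such as invariance for tangles or the categorified Schur algebra.
\end{remark}

\subsection{Extended summary}

\subsubsection{Where do the signs come from?}

The circles of a closed web bound a compact surface $B\subset\bR^2$. The exterior algebra on $H_0(B)\oplus H_1(B)$ is the odd Khovanov module of $\partial B$, in a different basis. Attaching a handle to $B$ induces a pushforward, and removing one induces a transfer. Transfers anti-commute with each other and commute with pushforwards, however the circles are connected.

\subsubsection{A representation of foams}

The foam relations now follow from short identities between these maps, after twisting by a line that accounts for $X$ and $Z$. Since every closed web can be reduced to the empty one, we obtain the following.

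\begin{bigtheorem}[Theorem~\ref{thm:basis}]\label{thm:B}
For a closed web $W$, the module $\Hom(\emptyset,W)$ is isomorphic to the covering Khovanov module of its circles. Each generating foam acts as a unit times the usual birth, death, merge, split or dot map.
\end{bigtheorem}

\subsubsection{Comparing the hypercubes}

The units in Theorem~\ref{thm:B} are explicit. In Section~\ref{sec:topo} we check that they form a valid scalar assignment on the hypercube. This is automatic on all squares except the ladybugs, where it is a product of four signs.

\section{Graded \texorpdfstring{$\glt$}{gl2}-foams}\label{sec:foams}

This section proves Theorem~\ref{thm:B}. Section~\ref{sec:def} recalls the definitions and states the result. Section~\ref{sec:handles} studies handles, Section~\ref{sec:rep} builds the representation, and Section~\ref{sec:span} identifies it with $\Hom(\emptyset,-)$.

\subsection{Webs, foams and circles}\label{sec:def}

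Put $\pi=XY$, $\delta=(1,1)\in\bZ^2$ and
\[\mu((a,b),(c,d))=X^{ac}Y^{bd}Z^{ad-bc}.\]
Then $\mu$ is bilinear, $\mu(g,h)\mu(h,g)=1$ and $\mu(\delta,\delta)=\pi$.

Fix an even integer $d$. The \emph{colours} are $1,\dots,d-1$, and two colours are \emph{distant} if they differ by more than $1$. A \emph{weight} is a set of colours, called \emph{doubled}, no two of which are consecutive. A doubled colour $i$ stands for a double line occupying positions $i$ and $i+1$. A position $j\in\{1,\dots,d\}$ is \emph{single} if neither $j-1$ nor $j$ is doubled.

The letter $D_i$ doubles the colour $i$ and the letter $U_i$ undoubles it; these are $W_{i,+}$ and $W_{i,-}$ in \cite{SV}. A \emph{web} is a word in these letters, read from right to left, that takes weights to weights at each step. It is \emph{closed} if it starts and ends at $\lambda_0=\{1,3,\dots,d-1\}$. The single lines of a closed web form a collection of circles in the plane. We write $\emptyset$ for the empty word at $\lambda_0$.

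We use the presentation of foams by string diagrams \cite[Section~2.4]{SV}, which records a foam by its seams and dots. There $U_i$ is an upward strand and $D_i$ a downward strand. The generators, which may be applied at any place of a web, are
\[
\begin{array}{ccccc}
x_j & \fcup_i & \fcap_i & \zip_i & \unzip_i\\
1\to 1 & 1\to D_iU_i & D_iU_i\to 1 & 1\to U_iD_i & U_iD_i\to 1\\
(1,1)&(0,-1)&(-1,0)&(1,0)&(0,1)
\end{array}
\]
together with \emph{crossings}, of degree $(0,0)$, which exchange neighbouring letters of distant colours. The last row gives the degree, and the sum of its two coordinates is the \emph{quantum degree}. The dot $x_j$ exists only where position $j$ is single.

\begin{definition}[\cite{SV}]
The $R$-linear category $\cF_d$ has the closed webs as objects. Its morphisms are generated by the above, subject to the following local relations.
\begin{enumerate}[label=(F\arabic*)]
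\item\label{F1} \emph{Interchange.} If $f$ and $g$ are applied at disjoint places, then $f\circ g=\mu(\deg f,\deg g)\,g\circ f$.
\item\label{F2} \emph{Crossings.} Opposite crossings are mutually inverse, crossings satisfy the braid relation, and a strand slides over a cup, cap, zip or unzip of distant colour.
\item\label{F3} \emph{Dots.} We have $x_j^2=0$. Directly to the left of $U_i$ we have $x_i=x_{i+1}$. The dot $x_j$ slides through a letter of colour $i$ if $j\neq i,i+1$.
\item\label{F4} \emph{Zigzags.} The composites
\begin{align*}
\zeta_1&=(\fcap_i\,D_i)\circ(D_i\,\zip_i), & \zeta_2&=(U_i\,\fcap_i)\circ(\zip_i\,U_i),\\
\zeta_3&=(\unzip_i\,U_i)\circ(U_i\,\fcup_i), & \zeta_4&=(D_i\,\unzip_i)\circ(\fcup_i\,D_i)
\end{align*}
equal the identity times $1$, $X$, $Z^2$ and $YZ^2$ respectively.
\item\label{F5} \emph{Bubbles.} $\fcap_i\circ\fcup_i=0$, \ $\fcap_i\circ x_i\circ\fcup_i=\id$, \ and \ $\unzip_i\circ\zip_i=Z(x_i+\pi x_{i+1})$.
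\item\label{F6} \emph{Neck-cutting and squeezing.}
\begin{align*}
\id_{D_iU_i}&=x_i\circ\fcup_i\circ\fcap_i+\fcup_i\circ\fcap_i\circ x_i,\\
\id_{D_iU_{i+1}D_{i+1}U_i}&=Z^{-1}\,\zip_{i+1}\circ\fcup_i\circ\fcap_i\circ\unzip_{i+1}.
\end{align*}
\end{enumerate}
\end{definition}

In \cite{SV}, $\Hom(\emptyset,W)$ is taken in the colimit of the $\cF_d$ along the functors $\cF_d\to\cF_{d+2}$ that add a double line on top.

For a closed $1$-manifold $\Gamma\subset\bR^2$, let $\Lambda_R(\Gamma)$ be the $R$-algebra with one generator $a_c$ for each circle $c$, and relations $a_c^2=0$ and $a_ca_{c'}=\pi a_{c'}a_c$. It is a free module. A monomial of length $l$ has quantum degree $2l-\#\pi_0(\Gamma)$. The \emph{elementary maps} are as follows.
\begin{itemize}
\item A \emph{dot} on $c$ is left multiplication by $a_c$.
\item A \emph{birth} is the inclusion. The \emph{death} of $c$ sends $p+a_cp'$ to $p'$, where $p$ and $p'$ do not involve $a_c$.
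\item A \emph{merge} $m$ identifies the generators $a_1,a_2$ of two circles with the generator $a$ of the merged circle.
\item A \emph{split} is $\Delta(p)=(a_1+\pi a_2)\,p|_{a\mapsto a_1}$. Exchanging the two new circles multiplies it by $\pi$.
\end{itemize}
Every generating foam has an associated elementary map, of the same quantum degree: a birth for a cup, a death for a cap, a merge or split for a zip or unzip, a dot for a dot, and the identity for a crossing.

\begin{theorem}[Basis theorem for closed webs]\label{thm:basis}
There is an $R$-linear functor $S$ from $\cF_d$ to $R$-modules, with $S(W)\cong\Lambda_R(W)$, under which each generator acts as a unit times its elementary map. The natural map
\[\eta_W\colon\Hom_{\cF_d}(\emptyset,W)\to S(W),\qquad f\mapsto S(f)(1),\]
is an isomorphism preserving the quantum degree. It is compatible with $\cF_d\to\cF_{d+2}$.
\end{theorem}

\subsection{Handles}\label{sec:handles}

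In this subsection we work over $\bZ$ with $\pi=-1$. For a compact surface $B\subset\bR^2$, put
\[H(B)=H_0(B)\oplus H_1(B),\qquad E(B)=\textstyle\bigwedge H(B).\]
The group $H(B)$ is free. We write $z\wedge$ for left multiplication by $z\in H(B)$, and $\iota_w$ for contraction from the left with a linear form $w$.

\subsubsection{Pushforward and transfer}

Let $B'=B\cup h\subset\bR^2$ be obtained by attaching a handle of index $0$, $1$ or $2$ with oriented core. The homology sequence of the pair reads
\[H(B)\longrightarrow H(B')\xrightarrow{\ \varphi\ }\bZ\xrightarrow{1\mapsto\beta}H(B)\longrightarrow H(B'),\]
where $\beta$ is the class of the boundary of the core. Let $P\colon E(B)\to E(B')$ be the \emph{pushforward}. Define the \emph{transfer} $G\colon E(B')\to E(B)$ as follows.
\begin{itemize}
\item If $\beta=0$, then $H(B)=\ker\varphi$, and we put $G=\iota_\varphi$.
\item If $\beta\neq0$, then $\varphi=0$ and $H(B')=H(B)/\bZ\beta$, and we put $G(P\omega)=\beta\wedge\omega$.
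\end{itemize}
Reversing the core negates $G$ and does not affect $P$.

\begin{lemma}\label{lem:handles}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $GP=\beta\wedge$ and $PG=\iota_\varphi$.
\item For $z\in H(B)$ and $w\in H(B')^*$, the operators $z\wedge$ and $\iota_w$ commute with $P$ and anti-commute with $G$. Here $z$ is pushed forward and $w$ is pulled back where needed.
\item If $h_2$ is attached to $B\cup h_1$ and $\varphi_1(\beta_2)=\pm1$, then $G_1G_2P_2P_1=\varphi_1(\beta_2)\,\id$.
\item If $h_1$ and $h_2$ are disjoint handles attached to $B$, then
\[P_1P_2=P_2P_1,\qquad G_1P_2=P_2G_1,\qquad G_1G_2=-G_2G_1.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow directly from the two definitions; for (ii) with $\beta\ne0$, note that $w(\beta)=0$. In (iii) we have $\varphi_1\neq0$, so $G_1=\iota_{\varphi_1}$ and $G_1G_2P_2P_1\omega=\iota_{\varphi_1}(\beta_2\wedge\omega)=\varphi_1(\beta_2)\omega$.

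The first identity in (iv) is functoriality. By (ii), the other two need only be checked on generators of the source as an $E(B)$-module.

The module $E(B\cup h_1)$ is generated by $1$ and, if $\beta_1=0$, by a class $z$ with $\varphi_1(z)=1$. Both $G_1P_2$ and $P_2G_1$ send $1$ to the image of $\beta_1$, and $z$ to $1$.

For the last identity, let $K=\{(\nu_1,\nu_2)\in\bZ^2\mid\nu_1\beta_1+\nu_2\beta_2=0\}$. This is the image of $(\varphi_1,\varphi_2)$ on $H(B\cup h_1\cup h_2)$, whose kernel comes from $H(B)$. If $K=\bZ^2$, all the transfers are contractions, and these anti-commute. Otherwise the source is generated by $1$ and, if $K\ne0$, by a class $z$ lifting a generator $(\nu_1,\nu_2)$ of $K$. We have $G_1G_2(1)=\beta_1\wedge\beta_2$, which is antisymmetric, and
\[
G_1G_2(z)=\begin{cases}G_1(\nu_2)=\nu_2\beta_1&\text{if }\nu_2\neq0,\\
G_1(\beta_2\wedge z)=-\nu_1\beta_2&\text{if }\nu_2=0.\end{cases}
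\]
In the second case $z$ has been lifted to $H(B\cup h_1)$. The same formulas hold with $1$ and $2$ exchanged, so $G_1G_2(z)+G_2G_1(z)=0$ if one $\nu_i$ vanishes. If neither does, then $\beta_1$ and $\beta_2$ are non-zero, and they are primitive because $H(B\cup h_i)$ is free. Hence $\nu_i=\pm1$, and the sum is $\nu_2\beta_1+\nu_1\beta_2=\nu_1\nu_2(\nu_1\beta_1+\nu_2\beta_2)=0$.
\end{proof}

\subsubsection{Dots}

Call a component of $\bR^2\setminus\partial B$ a \emph{region}. It is \emph{black} if it lies in $B$ and \emph{white} otherwise. For a black region $r$, let $y_r=[r]\wedge$, where $[r]\in H_0(B)$. For a white region $r$, let $y_r=\iota_{w_r}$, where $w_r$ is zero on $H_0(B)$ and is the counterclockwise winding number around $r$ on $H_1(B)$. For the unbounded region, $y_r=0$. These operators anti-commute and square to zero. If a circle $c$ separates the regions $r$ and $r'$, put
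\[\xi_c=y_r+y_{r'}.\]
For a point $p\in c$ we also write $\xi_p$. By Lemma~\ref{lem:handles}(ii), if $p$ is away from the handle, then $\xi_p$ commutes with $P$ and anti-commutes with $G$.

We orient $0$-handles positively and $2$-handles counterclockwise. For such a handle, the \emph{birth} and \emph{death} of its boundary circle $c$ are $(P,G)$ in index $0$ and $(G,P)$ in index $2$.

\begin{lemma}\label{lem:dots}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For a $1$-handle, $\beta\wedge=\xi_{\mathrm{head}}-\xi_{\mathrm{tail}}$ on $E(B)$ and $\iota_\varphi=\xi_{\mathrm{left}}-\xi_{\mathrm{right}}$ on $E(B')$. The subscripts denote the two ends of the core, and points on the two sides of the handle as seen when travelling along the core.
\item For a $0$- or $2$-handle, $\mathrm{death}\circ\mathrm{birth}=0$ and $\mathrm{death}\circ\xi_c\circ\mathrm{birth}=\id$.
\end{enumerate}
\end{lemma}

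\begin{proof}
(i) The two ends face the same white region, so the contractions cancel in the first difference. The two sides bound the same black region, so the multiplications cancel in the second. What remains there is the jump of the winding number across the handle, which is $\varphi$.

(ii) In index $0$ we have $GP=0$, so only the term $[h]\wedge$ of $\xi_c$ contributes, and $\iota_\varphi([h]\wedge\omega)=\omega$. In index $2$ we have $PG=0$, so only the term $\iota_w$ contributes, where $w$ is the winding number around $h$. Then $P\iota_wG(P\omega)=P\iota_w(\beta\wedge\omega)=w(\beta)P\omega=P\omega$.
\end{proof}

A \emph{vacuum} of $B$ is a generator $v$ of the top exterior power of $H_1(B)$; it is unique up to sign. Make $E(B)$ a right $\Lambda_\bZ(\partial B)$-module by $\omega\cdot a_c=(-1)^{|\omega|}\xi_c\,\omega$, where $|\omega|$ is the exterior degree.

\begin{lemma}\label{lem:dictionary}
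The map $\Lambda_\bZ(\partial B)\to E(B)$, $p\mapsto v\cdot p$, is an isomorphism. It turns each of $\xi_c$, $P$ and $G$ into plus or minus the corresponding elementary map.
\end{lemma}

\begin{proof}
The black regions form a basis of $H_0(B)$, and the $w_r$ of the bounded white regions form a basis of $H_1(B)^*$. So the square-free monomials in the $y_r$, for $r$ bounded, send $v$ to a basis of $E(B)$. Sending a circle to the region just inside it is a bijection onto the bounded regions. If we order by nesting, the $\xi_c$ are a unitriangular change of the $y_r$. This proves the first claim.

The operators $\xi_c$, $P$ and $G$ commute with the right action of every circle that has a point away from the handle, and so do the elementary maps. It therefore suffices to evaluate on the vacuum and, for the death of $c$, on the vacuum times $a_c$. For a dot, $\xi_cv=\pm v\cdot a_c$. For a handle, let $v'$ be a vacuum of $B'$.
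\begin{itemize}
\item A $1$-handle with $\beta\neq0$ merges two circles and does not change $H_1$. Thus $Pv=\pm v'$ and $Gv'=\pm\beta\wedge v=\pm v\cdot(a_1-a_2)$, by Lemma~\ref{lem:dots}(i).
\item A $1$-handle with $\beta=0$ has both ends on one circle, since two regions share at most one circle. It splits this circle, and $v'=\pm z\wedge v$ with $\varphi(z)=1$. Thus $Gv'=\pm v$ and $Pv=\pm\iota_\varphi v'=\pm v'\cdot(a_1-a_2)$.
\item For a $0$- or $2$-handle, the birth sends a vacuum to a vacuum. Lemma~\ref{lem:dots}(ii) then gives the two values of the death.\qedhere
\end{itemize}
\end{proof}

\subsection{The representation}\label{sec:rep}

We define $S=L\otimes T$, where $T$ comes from the handles and $L$ is a line. Each factor satisfies the relations up to scalars, and these scalars multiply to the required ones.

\subsubsection{The surface of a web}

Write the letters of a closed web $W$ at distinct points of the horizontal axis. Let $J_i\subset\bR$ be the closure of the set on which the state of colour $i$, doubled or not, differs from its state in $\lambda_0$. Put
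\[B(W)=\bigcup_iJ_i\times[i-\tfrac12,i+\tfrac12].\]
For even $i$, the set $J_i$ lies in the interior of $J_{i-1}$ and of $J_{i+1}$. So $B(W)$ is a surface, and it has boundary at height $j-\frac12$ exactly where position $j$ is single. Its boundary is therefore the collection of circles of $W$; see Figure~\ref{fig:surface}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1,yscale=.6]
\filldraw[fill=black!25,thick] (1,.5)--(6,.5)--(6,1.5)--(4,1.5)--(4,2.5)--(5,2.5)--(5,3.5)--(2,3.5)--(2,2.5)--(3,2.5)--(3,1.5)--(1,1.5)--cycle;
\foreach \x/\l in {1/D_1,2/D_3,3/U_2,4/D_2,5/U_3,6/U_1} \node at (\x,-.2) {$\l$};
\foreach \y in {1,2,3} \node at (7,\y) {\small $i=\y$};
\end{tikzpicture}
\caption{The surface of the closed web $D_1D_3U_2D_2U_3U_1$.}
\label{fig:surface}
\end{figure}

The placements of the letters that keep the order of any two non-distant letters form a convex set, over which $B(W)$ varies by isotopy. Hence webs related by crossings have canonically identified letters, circles and homology. We make these identifications, and choose one vacuum for each class of webs.

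A cup, cap, zip or unzip of colour $i$ adds a short interval to $J_i$ or removes one. It therefore attaches or removes a handle, as listed in Table~\ref{tab:gen}. The cores of the $1$-handles are horizontal for odd $i$ and vertical for even $i$. We orient horizontal cores leftward and vertical cores downward.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\toprule
&&$\fcup_i$&$\fcap_i$&$\zip_i$&$\unzip_i$\\
\midrule
$i$ odd&operator, index&$P$, $0$&$G$, $0$&$G$, $1$&$P$, $1$\\
&$k$&$0$&$-1$&$1$&$0$\\
&$\gamma$&$1$&$1$&$YZ^{-1}$&$YZ^2$\\
\midrule
$i$ even&operator, index&$G$, $2$&$P$, $2$&$P$, $1$&$G$, $1$\\
&$k$&$-1$&$0$&$0$&$1$\\
&$\gamma$&$XZ$&$1$&$1$&$XZ^2$\\
\bottomrule
\end{tabular}
\caption{The operator, the integer $k$ and the unit $\gamma$ of each generator. A dot has operator $\xi$, $k=1$ and $\gamma=1$. A crossing has operator $\id$, $k=0$ and $\gamma=1$.}
\label{tab:gen}
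\end{table}

By Lemma~\ref{lem:dictionary}, the operator of a generator $g$ is $(-1)^{\sigma(g)}F_g$, where $F_g$ is its elementary map and $\sigma(g)\in\bZ/2\bZ$ depends on the web in which $g$ is applied. We now return to the ring $R$, and define
\[T(W)=\Lambda_R(W),\qquad T(g)=\pi^{\sigma(g)}F_g.\]
This does not depend on the order of the circles in a split. Put $s_i=Y$ for odd $i$ and $s_i=X$ for even $i$.

\begin{lemma}\label{lem:T}
The maps $T(g)$ satisfy \ref{F2} and \ref{F3}, and also the following versions of \ref{F1}, \ref{F4} and \ref{F5}:
\begin{gather*}
T(f)T(g)=\pi^{k(f)k(g)}T(g)T(f),\qquad T(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(1,\;s_iX,\;1,\;s_iY),\\
T(\fcap_i\circ\fcup_i)=0,\quad T(\fcap_i\circ x_i\circ\fcup_i)=1,\quad T(\unzip_i\circ\zip_i)=T(x_i)+\pi T(x_{i+1}).
\end{gather*}
\end{lemma}

\begin{proof}
Since $s_iX,s_iY\in\{1,\pi\}$, these are identities between matrices over $\Bbbk=\bZ[\pi]/(\pi^2-1)$. This ring embeds in $\bZ\times\bZ$, so it suffices to check them at $\pi=1$ and at $\pi=-1$.

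At $\pi=1$, the maps $T(g)$ are those of the TQFT of $\bZ[a]/(a^2)$. The identities compare diffeomorphic dotted cobordisms, or they are the standard evaluations of a double dot, a sphere, a dotted sphere and a tube.

At $\pi=-1$, the maps $T(g)$ are the operators of Table~\ref{tab:gen}. Relations \ref{F2} hold by our identifications, and \ref{F3} holds because $\xi_c$ depends only on the circle and squares to zero. The interchange law is Lemma~\ref{lem:handles}(ii) and (iv), together with the anti-commutativity of the $\xi_c$. The first two bubbles are Lemma~\ref{lem:dots}(ii). The third is $PG=\iota_\varphi$ for odd $i$ and $GP=\beta\wedge$ for even $i$. The left side of a leftward core and the head of a downward core both lie at height $i-\frac12$. So Lemma~\ref{lem:dots}(i) gives $T(x_i)-T(x_{i+1})$ in both cases.

A zigzag made of two pushforwards only lengthens an interval of $J_i$, so it is the identity. The remaining zigzags, namely $\zeta_1,\zeta_2$ for odd $i$ and $\zeta_3,\zeta_4$ for even $i$, undo such a lengthening by two transfers. They remove a handle $h_2$, and then a neighbouring handle $h_1$ of index one less. By Lemma~\ref{lem:handles}(iii), their value is $\varphi_1(\beta_2)$. A leftward core has its head on the left, and a counterclockwise boundary descends on the left. So the value is $1$ when $h_1$ is to the left of $h_2$, as in $\zeta_1$ and $\zeta_3$, and it is $-1$ for $\zeta_2$ and $\zeta_4$.
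\end{proof}

\subsubsection{The line of a web}

Give each letter $U_i$ the degree $\tau_i=(0,-1)$ for odd $i$ and $\tau_i=(1,0)$ for even $i$. Then
\[\mu(\tau_i,\tau_i)=s_i,\qquad\mu(\delta,\tau_i)=s_iZ^{-1}.\]
Let $|W|\in\bZ^2$ be the sum of the degrees of the letters $U$ in $W$. For a generator $g\colon W\to W'$, put $\rho(g)=|W'|-|W|$. Table~\ref{tab:gen} shows that
\begin{equation}\label{eq:deg}
\deg g=\rho(g)+k(g)\delta.
\end{equation}

Let $L(W)$ be the $R$-module generated by the orderings of the letters $U$ in $W$, with the relations $(\dots uu'\dots)=\mu(\deg u,\deg u')(\dots u'u\dots)$. It is free of rank one, because $\mu(g,h)\mu(h,g)=1$. For a cup or zip $g$, let $t_g$ put the new letter in front. For a cap or unzip, let $t_g$ delete the disappearing letter from an ordering in which it comes first. For a dot or crossing, let $t_g=\id$. These maps are invertible, and $t_ft_g=\mu(\rho(f),\rho(g))\,t_gt_f$ for generators at disjoint places. For $g\colon W\to W'$, define
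\[L(g)=\gamma(g)\,\mu(k(g)\delta,|W|)\,t_g.\]
In particular, all dots on $W$ act by the same unit $L(x)=\mu(\delta,|W|)$.

\begin{lemma}\label{lem:L}
The maps $L(g)$ satisfy \ref{F2}, and also
\begin{gather*}
L(f)L(g)=\pi^{k(f)k(g)}\mu(\deg f,\deg g)\,L(g)L(f)\quad\text{for $f,g$ at disjoint places},\\
L(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(1,\;s_i,\;Z^2,\;s_iZ^2),\\
L(\fcap_i\circ x_i\circ\fcup_i)=1,\qquad L(\unzip_i\circ\zip_i)=Z\,L(x).
\end{gather*}
\end{lemma}

\begin{proof}
Relations \ref{F2} hold because $L$ does not see the order of the letters in $W$. The ratio of $L(f)L(g)$ to $L(g)L(f)$ is
\[\mu(\rho(f),\rho(g))\;\mu(k(f)\delta,\rho(g))\;\mu(\rho(f),k(g)\delta).\]
By \eqref{eq:deg}, this equals $\mu(\deg f,\deg g)\pi^{-k(f)k(g)}$.

If $g$ creates a letter $U_i$ and $f$ then deletes a letter $U_i$, we get
\[L(f)L(g)=\gamma(f)\gamma(g)(s_iZ^{-1})^{k(f)}\cdot\mu\big((k(f)+k(g))\delta,|W|\big)\cdot t_ft_g.\]
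For either parity of $i$, Table~\ref{tab:gen} gives the following values of the first two factors:
\[
\begin{array}{c|ccc}
(f,g)&(\fcap,\zip)&(\unzip,\fcup)&(\unzip,\zip)\\\hline
\text{first factor}&1&s_iZ^2&Z\\
\text{second factor}&1&1&L(x)
\end{array}
\]
The factor $t_ft_g$ is $1$ if $f$ deletes the letter just created. In $\zeta_2$ and $\zeta_3$ it deletes the old letter instead, and $t_ft_g=\mu(\tau_i,\tau_i)=s_i$. This gives the zigzags and the last formula. Finally, $L(\fcap_i\circ x_i\circ\fcup_i)=\gamma(\fcap_i)\gamma(\fcup_i)(s_iZ^{-1})^{k(\fcap_i)+1}=1$.
\end{proof}

\begin{proposition}\label{prop:S}
The assignment $S=L\otimes_RT$ is a functor on $\cF_d$.
\end{proposition}

\begin{proof}
Multiplying the formulas of Lemmas~\ref{lem:T} and~\ref{lem:L} gives \ref{F1}--\ref{F5}. We deduce \ref{F6} from the fact that, over a commutative ring, a one-sided inverse of a square matrix is two-sided.

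Inserting $D_iU_i$ adds a circle, and so doubles the rank of $S(W)$. By \ref{F5} and $x_i^2=0$,
\[\begin{pmatrix}\fcap_i\circ x_i\\ \fcap_i\end{pmatrix}\begin{pmatrix}\fcup_i& x_i\circ\fcup_i\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix}.\]
The product in the other order is therefore the identity, which is neck-cutting.

Inserting $D_iU_{i+1}D_{i+1}U_i$ only puts a zigzag in a single line, and so preserves the rank. We have
\[(\fcap_i\circ\unzip_{i+1})\circ(\zip_{i+1}\circ\fcup_i)=Z\,\fcap_i\circ(x_{i+1}+\pi x_{i+2})\circ\fcup_i=Z,\]
because $x_{i+1}=x_i$ inside the bubble while $x_{i+2}$ slides out of it. The product in the other order gives squeezing.
\end{proof}

\subsection{Proof of the basis theorem}\label{sec:span}

\begin{lemma}\label{lem:closed}
The module $\Hom_{\cF_d}(\emptyset,\emptyset)$ is spanned by the identity.
\end{lemma}

\begin{proof}
The strands of a string diagram $\emptyset\to\emptyset$ are simple closed curves, and only strands of distant colours cross. We induct on their number. If there is none, the weight is $\lambda_0$ everywhere, so there is no dot either.

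Otherwise, choose a strand enclosing the least area, and let $i$ be its colour. No other strand of colour $i-1$, $i$ or $i+1$ meets the disc it bounds. Shrink the strand inside this disc to a small circle that meets no other strand. Carry along the dots $x_i$ and $x_{i+1}$ that it encloses, and leave all other dots outside. The strand and the carried dots only cross strands of colour distant from $i$. So a generic such motion is a sequence of interchanges, zigzags, moves \ref{F2} and dot slides, and it changes the diagram by a unit.

If $i$ is doubled inside the small circle, the circle encloses no dot and is $\unzip_i\circ\zip_i$. If not, it is $\fcap_i\circ x_i^l\circ\fcup_i$ for some $l\geq0$, by \ref{F3}. In both cases \ref{F3} and \ref{F5} remove it.
\end{proof}

\begin{lemma}\label{lem:retract}
For every closed web $W$, we can write $\id_W=\sum_jf_j\circ g_j$ with $g_j\colon W\to\emptyset$ and $f_j\colon\emptyset\to W$.
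\end{lemma}

\begin{proof}
By \ref{F6} and induction on the length, it suffices to show that crossings take a non-empty closed web to one containing $D_iU_i$ or $D_iU_{i+1}D_{i+1}U_i$.

An \emph{$i$-gap} is a subword $D_i\cdots U_i$ with no other letter of colour $i$. Call it \emph{clear} if it has no letter of colour $i-1$. The smallest colour occurring in $W$ is odd, since an even colour $i$ can only be doubled after $i-1$ has been undoubled. That colour therefore has a gap, which is clear.

Take a clear gap of the largest possible colour $i$. The colour $i+1$ is not doubled at either end of it, so its letters inside the gap form pairs $U_{i+1}\cdots D_{i+1}$. Two such pairs would enclose a clear $(i+1)$-gap, so there is at most one. All other letters in the gap are distant from $i$. Those lying between $U_{i+1}$ and $D_{i+1}$ are also distant from $i+1$, which is doubled there. So crossings move all of them out of the gap.
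\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The functor is that of Proposition~\ref{prop:S}, and it preserves the quantum degree. We have $S(\emptyset)=R$, so $\eta_\emptyset$ is an isomorphism by Lemma~\ref{lem:closed}. Write $\id_W=\sum_j f_j\circ g_j$ as in Lemma~\ref{lem:retract}. Since $\eta$ is natural, the map $\omega\mapsto\sum_jf_j\circ\eta_\emptyset^{-1}(S(g_j)\omega)$ is inverse to $\eta_W$. Adding a double line on top changes neither $B(W)$ nor $L(W)$, which gives the last claim.
\end{proof}

\section{Covering Khovanov homology}\label{sec:topo}

We recall the two complexes in Section~\ref{sec:review} and compare them in Section~\ref{sec:iso}. Section~\ref{sec:XY} shows that the choice of a rule for ladybugs is immaterial.

\subsection{Review of the two complexes}\label{sec:review}

Let $\cD$ be a sliced link diagram with $N$ crossings, and let $\cD_{\mathbf r}$ be its resolution at $\mathbf r\in\{0,1\}^N$. In a square of the hypercube with directions $i<j$, write $e_1,e_2$ for the path taking direction $i$ first, and $e_3,e_4$ for the other path. For a $1$-cochain $u$ with values in $R^\times$, put
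\[\partial u=u(e_1)u(e_2)u(e_3)^{-1}u(e_4)^{-1}.\]
Both complexes shift the vertex $\mathbf r$ by $q^{N-|\mathbf r|}t^{-(N-|\mathbf r|)}$, and we omit these shifts.

\subsubsection{The \texorpdfstring{$\slt$}{sl2}-complex}

Orient the surgery arc of each crossing. Place $\Lambda_R(\cD_{\mathbf r})$ at the vertex $\mathbf r$, and the merge or split map $F_e$ on each edge $e$. In a split, $a_1$ belongs to the circle on the left of the arc.

A square is a \emph{ladybug} if its two arcs have interleaved ends on one circle; they then lie on opposite sides of that circle. Only in a ladybug does a path split a circle and then merge the two pieces. On every other square, $F_{e_2}F_{e_1}(1)\neq0$ at $\pi=-1$, and $\psi\in\{1,\pi\}$ is defined by
\[F_{e_2}F_{e_1}=\psi\,F_{e_4}F_{e_3}\quad\text{over }\Bbbk=\bZ[\pi]/(\pi^2-1).\]
In a ladybug, splitting along one arc gives a left and a right circle, and the other arc joins them. Put $\psi=1$ if it runs from the right circle to the left one, and $\psi=\pi$ otherwise. The answer does not depend on which arc is used first. Let $\overline\psi$ be the cochain obtained by exchanging the two values on ladybugs. These are the two usual rules, known as types X and Y.

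Call $u$ \emph{admissible} if $\partial u=-\psi$ on every square. The complex $\Kom_{\slt}(\cD)$ is the hypercube with edge maps $u(e)F_e$, for an admissible $u$; in \cite{SV}, $u$ is a scalar assignment times the Koszul signs. The ratio of two admissible cochains is a cocycle on the hypercube, hence a coboundary. Rescaling the vertices by the corresponding $0$-cochain is an isomorphism between the two complexes.

\subsubsection{The \texorpdfstring{$\glt$}{gl2}-complex}

The complex $\Kom_{\glt}(\cD)$ has at the vertex $\mathbf r$ a closed web $W_{\mathbf r}$ whose circles form $\cD_{\mathbf r}$. These webs differ only at the crossings, each of which contributes either nothing or a word $U_lD_l$. Crossing $j$ has a generator $f_j$, which is a zip or an unzip at that place. The edge $e$ leaving $\mathbf r$ in direction $j$ carries $\kappa(e)f_j$, where
\[\kappa(e)=\prod_{i<j,\ r_i=1}\big(-\mu(\deg f_i,\deg f_j)\big)\]
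is the graded Koszul rule.

\subsection{The two complexes are isomorphic}\label{sec:iso}

Write $T(f_j)=\pi^{\sigma(e)}F_e$ on an edge $e$ of direction $j$, as in Section~\ref{sec:rep}, and put $k_j=k(f_j)$.

\begin{proposition}\label{prop:sign}
On every square with directions $i<j$, we have $\partial(\pi^\sigma)=\pi^{k_ik_j}\psi$.
\end{proposition}

\begin{proof}
Both sides are powers of $\pi\in\Bbbk$, so we may set $\pi=-1$. If the square is not a ladybug, its composites are non-zero, and the claim follows from the interchange law in Lemma~\ref{lem:T}.

In a ladybug, one arc is white and the other is black. So one crossing attaches a $1$-handle $h$, the other removes a $1$-handle $h'$, and $k_ik_j=0$. We must show that the product of the four signs $(-1)^{\sigma(e)}$ is $\psi$. Changing a vacuum, or reversing the core of $h'$, changes two of these signs. Reversing an arc changes one of them, and also changes $\psi$. We are therefore free to make all these choices.

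Let $B\cup h'$ be the initial surface. Removing $h'$ splits a circle, so $h'$ joins two different components of $B$, and $h$ joins the same two. Orient the cores so that $\beta_h=\beta_{h'}$. Then there is a class $z\in H_1(B\cup h\cup h')$ with $\varphi_h(z)=1$ and $\varphi_{h'}(z)=-1$. Let $v$ be a vacuum of $B$, of exterior degree $n$. Use its images as vacua of $B\cup h$ and $B\cup h'$, and use $z\wedge v$ for $B\cup h\cup h'$. By Lemma~\ref{lem:dots}(i), the two paths act on vacua as follows:
\begin{align*}
G_{h'}v&=\beta_{h'}\wedge v=(-1)^n\,v\cdot(a_{\mathrm{head}(h')}-a_{\mathrm{tail}(h')}), & P_hv&=v,\\
P_hv&=\iota_{\varphi_h}(z\wedge v)=(-1)^{n+1}(z\wedge v)\cdot(a_{\mathrm{left}(h)}-a_{\mathrm{right}(h)}), & G_{h'}(z\wedge v)&=-v.
\end{align*}
As the white arc, take the oriented core of $h$. Orient the black arc, which runs across $h'$, so that the head of $h'$ is on its left. The four signs are then $(-1)^n$, $1$, $(-1)^{n+1}$ and $-1$, and their product is $1$. Since $\beta_h=\beta_{h'}$, the white arc runs from the right of the black arc to its left. So $\psi=1$ as well.
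\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a generator of each line $L(W_{\mathbf r})$, so that $L(f_j)$ acts on an edge $e$ by a unit $\ell(e)$. By Theorem~\ref{thm:basis}, the complex $\Hom(\emptyset,\Kom_{\glt}(\cD))$ is isomorphic, preserving degrees, to the hypercube of the modules $\Lambda_R(\cD_{\mathbf r})$ with edge maps $u(e)F_e$, where $u=\kappa\,\ell\,\pi^\sigma$. The definition of $\kappa$, Lemma~\ref{lem:L} and Proposition~\ref{prop:sign} give
\[\partial u=\big(-\mu(\deg f_i,\deg f_j)\big)\cdot\big(\pi^{k_ik_j}\mu(\deg f_j,\deg f_i)\big)\cdot\big(\pi^{k_ik_j}\psi\big)=-\psi.\]
So $u$ is admissible, and this hypercube is $\Kom_{\slt}(\cD)$.
\end{proof}

\subsection{The other ladybug rule}\label{sec:XY}

Reflecting the plane exchanges $\psi$ and $\overline\psi$. Which of them appears in Proposition~\ref{prop:sign} therefore depends on how webs are drawn, and \cite{SV} reports $\overline\psi$. Theorem~\ref{thm:A} holds for both, by the next proposition. For odd Khovanov homology it was stated in \cite[Lemma~2.4]{ORS}, whose argument already treats black and white arcs differently; see \cite{Bei,Put,MW} for corrected proofs. We include a direct one.

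\begin{proposition}
The complexes defined by $\psi$ and by $\overline\psi$ are isomorphic, preserving degrees.
\end{proposition}

\begin{proof}
First let $\pi=-1$. As in Lemma~\ref{lem:dictionary}, $\Lambda_\bZ(\cD_{\mathbf r})$ is the exterior algebra on generators $y_r$ indexed by the bounded regions, with $a_c=y_r+y_{r'}$ when $c$ separates $r$ from $r'$. Let $\theta$ be the algebra involution that fixes the black generators and negates the white ones. A merge identifies two regions of the same colour, so it commutes with $\theta$. A split multiplies by $a_1-a_2=y_{r_1}-y_{r_2}$, where $r_1$ and $r_2$ are the two parts into which the arc cuts its region. So it commutes with $\theta$ if the arc is black, and anti-commutes with $\theta$ if the arc is white.

In the monomial basis in the $a_c$ we have $\theta\equiv\id\pmod 2$. Hence $\Theta=\id+(1-\pi)\frac{\theta-\id}{2}$ is a degree-preserving endomorphism of $\Lambda_\Bbbk(\cD_{\mathbf r})$, equal to $\id$ at $\pi=1$ and to $\theta$ at $\pi=-1$. Checking at these two values gives $\Theta^2=\id$ and $\Theta F_e=\alpha(e)F_e\Theta$, where $\alpha(e)=\pi$ for a split along a white arc and $\alpha(e)=1$ otherwise. So $\Theta$ is an isomorphism from the hypercube with cochain $u$ to the one with cochain $u\alpha$.

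On a square that is not a ladybug, the two composites are non-zero and proportional at $\pi=-1$, which forces $\partial\alpha=1$. On a ladybug exactly one of the two splits is white, so $\partial\alpha=\pi$. Thus $\partial u=-\psi$ implies $\partial(u\alpha)=-\overline\psi$.
\end{proof}

\end{document}
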